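# Hanany–Witten Invariance and a Topological Vertex for T-Cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an exact formula for the change of the unrefined topological vertex partition function of a 5-brane web under a Hanany–Witten transition. It holds at every rank, degree and genus, with any number of 5-branes on each 7-brane. We extend the vertex to stacks of 5-branes by imposing quantum torus Ward identities, and show that these determine a vertex for every T-cone. The formula proves the identities that Bourget, Cheng and Lamouret checked order by order. It also shows that their removal of parallel branes is exact only under a condition on the multiplicities, and otherwise leaves explicit free hypermultiplets. At rank one we obtain a trace formula for every Fano polygon with T-singularities. It computes the invariants of local del Pezzo surfaces of degree at least three from any such toric degeneration, and reduces the $E_8$ web to a sum over three partitions.

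## 1 Introduction

A web of 5-branes in which each external brane ends on its own 7-brane is dual to a toric Calabi–Yau threefold. The topological vertex [2] computes its partition function, and hence its Gopakumar–Vafa (GV) invariants. When several 5-branes share a 7-brane, the toric diagram becomes a generalized toric polygon (GTP) [3], and the threefold is in general no longer toric [4, 5]. The tiles of a GTP include the T-cones [6], which are triangles whose base and height have the same lattice length $n$.

Moving a 7-brane through the web is a Hanany–Witten (HW) transition. It mutates the polygon but should preserve the 5d SCFT. The following is known about its effect on partition functions.

- Factors attached to parallel external branes must be removed before different webs can agree. This was found in examples [7]. For local $\mathbb F_0$ and $\mathbb F_2$, the resulting identity follows from blowup relations [8].
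- Hayashi and Zoccarato [9] obtained partition functions and vertex rules for certain GTPs by Higgsing. Their rules do not cover T-cones with $n>1$.
- Bourget, Cheng and Lamouret [1] proposed that the invariant quantity for any GTP is $Z/Z_\parallel$. Their prescription amounts to
$$Z_\parallel=\operatorname{PExp}\Big[\frac{q}{(1-q)^2}\sum_{i<j}\min(m_i,m_j)\,Q_{ij}\Big].\tag{1.1}$$
Here $q=e^{ig_s}$, and the sum runs over pairs of external stacks pointing in the same direction, with multiplicities $m_i,m_j$ and exponentiated distance $Q_{ij}$. They tested this on four pairs of webs. Two of the identities were only checked order by order, and the $E_8$ web was left open.

**Summary of results.**

- We define a partition function $Z(\Gamma)$ for webs $\Gamma$ with arbitrary multiplicities. It is canonical on a class of webs that is closed under HW transitions and contains all tilings by T-cones and by the trapezia of [3]. It reproduces the vertex rules of [1, Table 1]. The T-cone vertex is given by (3.9).
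- **Main theorem.** Let $\Gamma'$ be obtained from $\Gamma$ by an HW transition, as defined in Section 3.1. Then, to all orders,
$$\boxed{\;Z(\Gamma')=Z(\Gamma)\,\operatorname{PExp}\Big[-\frac{q}{(1-q)^2}\sum_i\varepsilon_i\,m_i\,Q_i\Big].\;}\tag{1.2}$$
The sum runs over the other external stacks that are parallel ($\varepsilon_i=1$) or antiparallel ($\varepsilon_i=-1$) to the initial leg of the moving 7-brane. The parameter $Q_i$ is their exponentiated distance from that leg.
- All four identities of [1, Sec. 2.4] follow. In general $Z/Z_\parallel$ is invariant only up to the free hypermultiplets displayed in (3.13).
- At rank one, $Z/Z_\parallel$ is the single trace (4.2) for any Fano polygon with T-singularities. In degree at least three we prove that it equals the partition function of the local del Pezzo surface. The $E_8$ case is (4.5).

For webs that are not HW equivalent to toric ones, we do not prove that $Z$ equals a geometrically defined Gromov–Witten series. As in [1], it is defined by vertex rules. For $E_8$ we compare it with the known invariants in degree one.

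Several tools are borrowed. The Ward identities of the ordinary vertex go back to [10, 11], and Do and Parker [12] state them in the form used here. Our operators $G_\pm$ are Lie algebra analogues of the quantum dilogarithm of cluster mutation [13], whose skein-valued version appears in [14]. The passage from induced to irreducible modules in Section 3.2 is modelled on conformal blocks [15].

**Outline.** Section 2 gives the rules. Section 3 constructs the vertices and proves (1.2). Section 4 treats rank one. Appendix A collects Fock space formulas, and Appendix B proves the s-rule on which the argument rests.

## 2 Topological vertex with stacks of 5-branes

### 2.1 State spaces

Write $[n]=q^{n/2}-q^{-n/2}$ and $u\wedge v=u_1v_2-u_2v_1$, so that $q/(1-q)^2=[1]^{-2}$. The quantum torus Lie algebra $\mathfrak g$ is spanned by $W_u$, $u\in\mathbb Z^2\setminus\{0\}$, and by central elements $c_u$ linear in $u$, with
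$$[W_u,W_{u'}]=[u\wedge u']\,W_{u+u'}+\delta_{u+u',0}\,c_u .\tag{2.1}$$
The group $SL(2,\mathbb Z)$ acts on $\mathfrak g$, and the rules below are covariant under it.

A framing of a primitive vector $v$ is a lattice vector $v^*$ with $v^*\wedge v=1$. A 5-brane of charge $v$ carries the Fock space $\mathcal F_v$ of Appendix A, with
$$W_{av^*+bv}=(-1)^b\,\mathcal E_a(b),\qquad c_u=u\wedge v.\tag{2.2}$$
Thus $W_u$ lowers the energy $L_0$ by $u\wedge v$. By (A.3), changing the framing to $v^*+cv$ acts on states by
$$\mathsf R^c|\lambda\rangle=e^{i\pi c|\lambda|}q^{c\kappa_\lambda/2}|\lambda\rangle .$$

To a stack of $m$ coincident 5-branes we attach the submodule $L(v,m)\subset\mathcal F_v^{\otimes m}$ generated by the vacuum $\emptyset$. In particular $L(v,1)=\mathcal F_v$, and $L(v,0)$ is trivial.

**Vertical stacks.** Let $e=(0,1)$ and $e^*=(1,0)$. For $a\ne0$ and a Laurent polynomial $A(y)=\sum_b A_by^b$, put $W_a[A]=\sum_bA_bW_{(a,b)}$. On $\mathcal F_e^{\otimes m}$,
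$$W_a[A]=\sum_{k\in\mathbb Z+1/2}A(-q^{k-a/2})\,E_{k-a,k}.\tag{2.3}$$
Call a $\mathfrak g$-module *vertical* if it has an action of $\mathfrak{sl}_\infty$ for which (2.3) holds, with finitely many $E_{k-a,k}$ nonzero on each vector for each $a$. By interpolation, each $E_{k-a,k}$ acts on a given vector as some $W_a[A]$. Hence $\mathfrak g$-submodules of a vertical module are $\mathfrak{sl}_\infty$-submodules.

It follows that $L(e,m)$ is the $\mathfrak{sl}_\infty$-module generated by the vacuum. This is the irreducible integrable module of highest weight $m\Lambda_0$. Every $L(v,m)$ is therefore irreducible.

**The pairing.** In opposite framings, (A.3) shows that $B(\lambda,\mu)=(-1)^{|\lambda|}\delta_{\lambda^T\mu}$ is an invariant form on $\mathcal F_{-v}\otimes\mathcal F_v$. Its tensor power restricts to an invariant form $B$ on $L(-v,m)\otimes L(v,m)$, nondegenerate by irreducibility. So $L(-v,m)$ is the graded dual of $L(v,m)$. In particular $L(-e,m)$ is vertical too.

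### 2.2 Formal prescription

A web is a finite plane graph with straight edges of rational slope, some of them semi-infinite. Each edge has a positive integer multiplicity, and each external stack ends on one 7-brane. At a vertex, the outgoing primitive directions and multiplicities $(v_i,m_i)$ satisfy $\sum m_iv_i=0$.

An *amplitude* for the vertex is a linear form $\Phi$ on $\bigotimes_iL(v_i,m_i)$ obeying the Ward identities
$$\Phi(\xi\, w)=0\qquad\text{for all }\xi\in\mathfrak g\text{ and all states }w.\tag{2.4}$$
The vertex is *rigid* if its amplitudes form a line on which evaluation at the vacuum is nonzero. We then normalize $\Phi(\emptyset)=1$.

A point on a straight stack is a rigid vertex, with amplitude $B$. Indeed, an amplitude is determined by $\Phi(\emptyset\otimes\cdot)$, because the vacuum generates $L(-v,m)$. This form vanishes in positive energy, because the operators that raise the energy in $L(v,m)$ kill the vacuum of $L(-v,m)$.

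A finite edge of lattice length $l$ has Kähler parameter $Q=T^{l}$, where $T$ is a formal variable. Its propagator is
$$\Omega(Q)=\sum_{r\ge0}Q^r\,\Omega_r ,$$
where $\Omega_r$ is the inverse of $B$ in energy $r$. If the edge runs from the point $x$ to the point $x'=x+lv$, invariance of $B$ gives
$$\big(T^{u\wedge x}\,W_u\otimes1+T^{u\wedge x'}\,1\otimes W_u\big)\,\Omega(Q)=0 .\tag{2.5}$$

We define $Z(\Gamma)$ by contracting the amplitudes with the propagators, with the vacuum on every external stack. Finitely many terms contribute below any given power of $T$. Inserting a two-valent vertex changes nothing. If all vertices are rigid, $Z(\Gamma)$ depends only on $\Gamma$. Otherwise we choose an amplitude at each non-rigid vertex.

## 3 Hanany–Witten transitions

### 3.1 The move

Choose coordinates so that the moving 7-brane ends a leg $(e,m)$ on the vertical axis $\ell$. Mark each transverse crossing of $\ell$ as a vertex. The *width* of a vertex on $\ell$ is the total horizontal charge of its right-pointing legs. Let the widths be $h_1,h_2,\dots$ from top to bottom, and set
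$$d_0=m,\qquad d_k=m-h_1-\dots-h_k,\qquad m'=\sum_kh_k-m .$$
Write $d_+=\max(d,0)$. We assume that $m'\ge0$, and that the web has multiplicity $(d_k)_+$ along $\ell$ just below the $k$-th vertex. These are the smallest multiplicities allowed by the s-rule (3.2). The assumption says that no unrelated 5-brane happens to lie along $\ell$. It holds for toric webs with generic Kähler parameters.

The web $\Gamma'$ is obtained in two steps. Apply the monodromy $\sigma(a,b)=(a,b+a)$ to the right half-plane. Then replace each multiplicity $(d_k)_+$ on $\ell$ by $(-d_k)_+$. The 7-brane now ends a leg $(-e,m')$. Lattice lengths are unchanged, and this identifies the Kähler parameters of the two webs.

### 3.2 A 7-brane as a boundary condition

Fix a vertex of width $h$. Let $N=N_L\otimes N_R$ be the product of the state spaces of its left-pointing and right-pointing legs.

**The s-rule.** Let $U$ be a vertical module and $\Phi$ an invariant form on $U\otimes N$. Let $\overline U$ be the image of $U$ in $N^*$, which is a quotient $\mathfrak{sl}_\infty$-module. Appendix B proves that
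$$f_0^{\,h+1}=0\quad\text{on }\overline U,\qquad f_0=E_{1/2,-1/2}.\tag{3.1}$$

Describe weights by occupation numbers $n_k$, so that $[E_{ij},E_{ji}]$ acts by $n_i-n_j$. If $U$ is integrable, (3.1) and $\mathfrak{sl}_2$ theory give $|n_{-1/2}-n_{1/2}|\le h$ on $\overline U$. The set of weights is invariant under finite permutations of the sites. Hence every weight of $\overline U$ satisfies
$$|n_i-n_j|\le h\qquad\text{for all }i,j.\tag{3.2}$$
In particular, the two vertical multiplicities at a vertex with a nonzero amplitude differ by at most $h$.

**The preserved subalgebra.** Let $\mathfrak p^\uparrow\subset\mathfrak g$ be the stabilizer of the vacuum line of $\mathcal F_e$, and let $\chi^\uparrow$ be its eigenvalue on that line. For $a>0$ put
$$\Theta_a(y)=\prod_{r=1}^a\big(1+q^{r-(a+1)/2}y\big),\qquad \Theta_{-a}=1/\Theta_a .$$
By (2.3), $\mathfrak p^\uparrow$ is spanned by the centre, the $W_{je}$, and the elements $W_a[A]$ and $W_{-a}[\Theta_aA]$ with $a>0$. The character vanishes on the last two families, and $\chi^\uparrow(W_{je})=(-1)^j/[j]$.

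Rotating by $\pi$ gives the pair $(\mathfrak p^\downarrow,\chi^\downarrow)$ for $\mathcal F_{-e}$. Since $\Theta_a(1/y)=y^{-a}\Theta_a(y)$, the two families become $W_a[\Theta_aA]$ and $W_{-a}[A]$. Also $\chi^\downarrow(W_{je})=-\chi^\uparrow(W_{je})$. Define
$$\mathcal B^\uparrow_s(N)=\{\varphi\in N^*:\ \varphi(\xi w)=-s\chi^\uparrow(\xi)\varphi(w)\ \text{ for }\xi\in\mathfrak p^\uparrow\},$$
and likewise $\mathcal B^\downarrow_s(N)$.

**Reduction to the vacuum.** *Suppose the vertical legs are $(e,s+r)$ and $(-e,r)$, with $s,r\ge0$ and either $r=0$ or $s=h$. Then inserting the vacuum on both legs is an isomorphism*
$$\{\text{amplitudes}\}\ \xrightarrow{\ \sim\ }\ \mathcal B^\uparrow_s(N).\tag{3.3}$$
*Moreover, if the upper leg is in the vacuum, the amplitude vanishes on all states of positive energy of the lower leg.*

*Proof for $r=0$.* Let $M$ be the $\mathfrak g$-module induced from the character $s\chi^\uparrow$ of $\mathfrak p^\uparrow$. By Frobenius reciprocity, $\mathcal B^\uparrow_s(N)$ is the space of invariant forms on $M\otimes N$. We must show that each such form descends to $L(e,s)\otimes N$.

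The action on $\mathcal F_e$ maps $\mathfrak g$ to the centrally extended algebra of matrices with finitely many nonzero diagonals. The subalgebra $\mathfrak p^\uparrow$ is the preimage of the matrices having no entry $E_{ij}$ with $i>0>j$. By interpolation, these $E_{ij}$ give a basis of $\mathfrak g/\mathfrak p^\uparrow$. The PBW theorem then identifies $M$ with the level $s$ vacuum module of the matrix algebra, the polynomial ring in these $E_{ij}$. It is vertical, and its quotient by the submodule generated by $f_0^{s+1}\emptyset$ is $L(e,s)$ [16, Cor. 10.4].

In $\overline M$, the vacuum is an $\mathfrak{sl}_2$ highest weight vector of weight $s$. By (3.1) it generates a finite-dimensional $\mathfrak{sl}_2$-module. So $f_0^{s+1}\emptyset=0$ in $\overline M$, as required.

*Proof for $s=h$.* Take $U=L(e,h+r)\otimes L(-e,r)$. A weight vector $\psi\in L(-e,r)$ of positive energy has occupation number greater than $-r$ at some site $i<0$. Then $\emptyset\otimes\psi$ has $n_i>h$, while $n_j=0$ for large $j$. By (3.2) its image in $\overline U$ is zero. This proves the last assertion, so
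$$\Phi(\emptyset\otimes\psi\otimes w)=B(\psi,\emptyset)\,\varphi(w)$$
for some $\varphi\in N^*$. The Ward identities for $\mathfrak p^\uparrow$ give $\varphi\in\mathcal B^\uparrow_h(N)$. The form $\varphi$ determines $\Phi$, because the vacuum generates $L(e,h+r)$.

Conversely, any $\varphi\in\mathcal B^\uparrow_h(N)$ extends to an invariant form on $L(e,h)\otimes N$ by the first case. Tensoring with $B$ and restricting to $L(e,h+r)\subset L(e,h)\otimes L(e,r)$ gives the required amplitude. ∎

### 3.3 Crossing one vertex

Let $N'$ be $N$ with the right legs sheared by $\sigma$. It is the same vector space, with $W_a[A]$ now acting on $N_R$ as $W_a[y^{-a}A]$. Set
$$G_\pm=\exp\sum_{j>0}\frac{(-1)^{j-1}}{j\,[\pm j]}\,W_{\pm je},\qquad G=G_+|_{N_L}\otimes G_-|_{N_R}.\tag{3.4}$$
Both exponents lower the energy. Thus $G$ is a finite sum on each vector, is invertible, and fixes the vacuum.

We have
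$$[W_{je},W_a[A]]=-[ja]\,W_a[y^jA],\qquad \log\Theta_a=\sum_{j>0}\frac{(-1)^{j-1}[ja]}{j[j]}\,y^j .$$
So conjugation by $G_\pm$ divides $A$ by $\Theta_a(y^{\pm1})$, expanded in powers of $y^{\pm1}$. On the right legs the shear supplies $y^{-a}$, and $y^{-a}/\Theta_a(1/y)=1/\Theta_a(y)$. When $A/\Theta_a$ is a Laurent polynomial, the left and right expansions agree. In that case
$$G\;W_a[A]\big|_{N'}=W_a[A/\Theta_a]\big|_N\;G .\tag{3.5}$$
The map $W_a[A]\mapsto W_a[A/\Theta_a]$ is a bijection from the two families in $\mathfrak p^\downarrow$ to the two families in $\mathfrak p^\uparrow$.

The central element $c_{je}$ acts by $jh$ on $N_L$ and by $-jh$ on $N_R$. For either sign of $j$ this gives
$$G\,W_{je}=\big(W_{je}+h\,\chi^\uparrow(W_{je})\big)\,G .\tag{3.6}$$
The conditions imposed by the centre are just charge conservation. Hence $\varphi\mapsto\varphi\circ G$ is an isomorphism
$$\mathcal B^\uparrow_s(N)\ \xrightarrow{\ \sim\ }\ \mathcal B^\downarrow_{h-s}(N').\tag{3.7}$$

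Apply this to the $k$-th vertex on $\ell$, with $d=d_{k-1}$, $h=h_k$ and $s=\min(d_+,h)$. Its upper and lower multiplicities are $d_+$ and $(d-h)_+$ in $\Gamma$. In $\Gamma'$ they are $(-d)_+$ and $(h-d)_+$. By (3.3) and its rotated version, the two spaces of amplitudes are the two sides of (3.7). We conclude:

*An HW transition induces an isomorphism on the amplitudes of each vertex, preserving the value at the vacuum. In particular it takes rigid vertices to rigid vertices, with their normalizations.*

At non-rigid vertices, (1.2) is understood with the amplitudes transported by this isomorphism.

### 3.4 The T-cone vertex

Start from a straight stack $(v,r)$ with $v_1=n>0$, and take $d\le0$. The move produces a rigid vertex with legs
$$(-v,r),\qquad(\sigma v,r),\qquad(-e,rn+|d|),\qquad(e,|d|).\tag{3.8}$$
Its tile is a trapezium of height $rn$. The case $d=0$ gives all T-cones, the primitive ones having $r=1$. The case $n=1$ gives the tiles of [3].

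Consider a primitive T-cone with its stack in the vacuum. The amplitude is
$$B(G_+w_L,G_-w_R)=B(w_L,G_+^{-1}G_-w_R).$$
Write the direction of the stack as $u=nv^*+bv$. By (A.3), $W_{ju}=\mathsf R^{-b/n}\alpha_{jn}\mathsf R^{b/n}$. The vertex is therefore the operator
$$\mathsf R^{-b/n}\,\mathsf V_n(1)\,\mathsf R^{b/n},\qquad
\mathsf V_n(t)=\exp\Big(\sum_{j>0}\frac{(-t)^j\alpha_{-jn}}{j[j]}\Big)\exp\Big(\sum_{j>0}\frac{(-t)^{-j}\alpha_{jn}}{j[j]}\Big).\tag{3.9}$$
Its matrix elements are finite sums, since
$$\langle\lambda|\mathsf V_n(t)|\mu\rangle=\sum_\eta s_{\lambda/\eta}(\varrho_t)\,s_{\mu/\eta}(\varrho_{1/t}).$$
Here $\varrho_t$ is the specialization of power sums $p_{jn}=n(-t)^j/[j]$, with $p_k=0$ for $n\nmid k$. The fractional framing is of the kind familiar from torus knots [17]. Amplitudes with an excited stack follow from (3.9) by finitely many applications of (2.4).

**The ordinary vertex.** For $n=1$, label the legs $v_1,v_2,v_3$ counterclockwise and take $v_i^*=v_{i-1}$. Write
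$$\Phi(\lambda,\nu,\mu)=q^{\kappa_\lambda/2}\langle\lambda|O_\nu|\mu^T\rangle .$$
The operator $W_{jv_2}$ acts on the three legs by $(-1)^j\mathcal E_{-j}(-j)$, $(-1)^j\mathcal E_0(j)$ and $\alpha_j$. By (A.3), its Ward identity reads $[\alpha_j,O_\nu]=-\langle\nu|\mathcal E_0(j)|\nu\rangle\,O_\nu$.

With (A.4), these relations fix $O_\nu$ up to the scalar $\Phi(\emptyset,\nu,\emptyset)$. Rigidity implies cyclic symmetry, so this scalar is $\Phi(\emptyset,\emptyset,\nu)=s_{\nu^T}(q^{-\rho})$. Thus
$$\Phi(\lambda,\nu,\mu)=q^{\kappa_\lambda/2}s_{\nu^T}(q^{-\rho})\sum_\eta s_{\lambda/\eta}(q^{-\nu^T-\rho})\,s_{\mu^T/\eta}(q^{-\nu-\rho}).\tag{3.10}$$
This is the topological vertex $C_{\mu\lambda\nu}$ of [1, Table 1].

In the framings $v^*$ and $-v^*-cv$, the propagator has the usual weight $(-Q)^{|\lambda|}\big((-1)^{|\lambda|}q^{-\kappa_\lambda/2}\big)^c$. Finally, take $r=n=|d|=1$ in (3.8), with the double leg external. By (3.3), the opposite leg carries the empty partition and the two-leg vertex remains. This is the white-dot rule of [9] used in [1].

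### 3.5 Crossing the web

We now prove (1.2). In $\Gamma$ the top leg on $\ell$ is in the vacuum. By Section 3.2 and induction from the top, every edge along $\ell$ carries only the vacuum. The same holds in $\Gamma'$, by induction from the bottom.

Let $\varphi$ be the product of the reduced amplitudes of the vertices on $\ell$. Contracting everything to the left of $\ell$ gives a state $\Psi_L$ of their left legs, as a series in $T$. Define $\Psi_R$ in the same way. By covariance, the shear does not change $\Psi_R$. The operators $G_\pm$ are exponentials of Lie algebra elements, so they factor over tensor products. Section 3.3 therefore gives
$$Z(\Gamma)=\varphi(\Psi_L\otimes\Psi_R),\qquad Z(\Gamma')=\varphi(G_+\Psi_L\otimes G_-\Psi_R).\tag{3.11}$$

It remains to show that $\Psi_L$ and $\Psi_R$ are eigenvectors. Take $u=je$ with $j>0$, and consider the product of all propagators and external vacua on the left. Act on it with $\sum T^{u\wedge x}W_u$, summed over the endpoints $x$ of these edges, and contract with the vertices off $\ell$.

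Grouping the terms by vertices gives $W_u\Psi_L$, by (2.4) and because $u\wedge x=0$ on $\ell$. Grouping them by edges, the finite edges contribute zero by (2.5). The external legs in this half-plane point left or are vertical. On those pointing left, $W_u$ kills the vacuum. On a vertical one, it has eigenvalue $\varepsilon_im_i(-1)^j/[j]$, and $T^{u\wedge x}=Q_i^j$. So
$$W_{je}\Psi_L=\frac{(-1)^j}{[j]}\sum_{i\ \mathrm{left}}\varepsilon_im_iQ_i^j\,\Psi_L,
\qquad
G_+\Psi_L=\exp\Big(-\sum_{i\ \mathrm{left}}\sum_{j>0}\frac{\varepsilon_im_iQ_i^j}{j[j]^2}\Big)\Psi_L .\tag{3.12}$$
The same argument with $u=-je$ gives the corresponding factor for $G_-\Psi_R$. Substituting in (3.11) proves (1.2). Taking generic edge lengths makes it an identity in all the Kähler parameters. ∎

Consequently an HW transition shifts the genus zero GV invariant of the class $Q_i$ by $\varepsilon_im_i$, and preserves every other GV invariant.

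### 3.6 Decoupled sectors

The move preserves the terms of (1.1) coming from non-vertical legs, since $\sigma$ preserves lattice distances. Comparing the remaining terms with (1.2) gives
$$\frac{Z(\Gamma')}{Z_\parallel(\Gamma')}=\frac{Z(\Gamma)}{Z_\parallel(\Gamma)}
\operatorname{PExp}\Big[\frac1{[1]^2}\Big(\sum_{\varepsilon_i=-1}(m_i-m')_+Q_i-\sum_{\varepsilon_i=1}(m_i-m)_+Q_i\Big)\Big].\tag{3.13}$$
For generic masses, $Z/Z_\parallel$ is thus invariant exactly when the moving 7-brane has maximal multiplicity on its side, both before and after the move. Otherwise it changes by finitely many free hypermultiplet factors, which do not depend on the Coulomb moduli.

**Examples.** The four pairs of [1, Sec. 2.4] work out as follows, in the variables used there.

| Transition | Other vertical legs | $Z(\Gamma')/Z(\Gamma)$ |
|---|---|---|
| strip → closed vertex | one antiparallel | $\operatorname{PExp}(Q_1Q_3/[1]^2)$ |
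| $\mathbb F_2\to\mathbb F_0$ | one parallel | $\operatorname{PExp}(-Q_2/[1]^2)$ |
| $\mathbb F_1\to$ white-dot $\mathbb F_3$ | none | $1$ |
| $SU(3)$, $N_f=2$, two moves | one parallel, then a double antiparallel one | $\operatorname{PExp}(Q_1/[1]^2)$ |

The correction in (3.13) does occur. Take a generic toric web of total width $h\ge3$ with exactly one upward and one downward leg, at exponentiated distance $Q$. A rectangle of base $1$ and height $h$ is an example. Move the upper 7-brane down, and then the other one up. The two moves together multiply $Z$ by
$$\operatorname{PExp}\big[(Q-(h-1)Q)/[1]^2\big].$$
The initial and final webs have the same $Z_\parallel$. Their quotients $Z/Z_\parallel$ therefore differ by $h-2$ free hypermultiplets.

## 4 Rank-1 SCFTs and del Pezzo surfaces

### 4.1 A trace formula

A T-polygon $P$, or Fano polygon with T-singularities, is a convex lattice polygon with the origin in its interior and with primitive vertices, such that the lattice length of each side is a multiple of its lattice distance from the origin. Rays from the origin cut $P$ into primitive T-cones. The dual web is a single loop of multiplicity one, with external stacks $(u_k,n_k)$ attached at points $x_k$, ordered counterclockwise.

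Let $v_k$ be the direction from $x_k$ to $x_{k+1}$. Then $v_k=v_{k-1}-n_ku_k$ and $u_k\wedge v_k=n_k$. Put
$$\delta_k=\frac{u_k\wedge u_{k+1}}{n_kn_{k+1}},\qquad t_k=T^{u_k\wedge x_k},\qquad\tau_k=T^{x_k\wedge v_k}=\tau_{k-1}t_k^{n_k}.$$
We have $u_{k+1}/n_{k+1}=u_k/n_k+\delta_kv_k$. So the two framing operators from (3.9) that meet on the $k$-th edge combine to $\mathsf R^{-\delta_k}$. Wedging the same relation with $x_{k+1}$ shows that this edge has Kähler parameter $t_k^{-1/n_k}\tau_k^{\delta_k}t_{k+1}^{1/n_{k+1}}$. Absorbing the powers of $t_k$ into the vertices gives
$$Z=\operatorname{Tr}\prod_k\mathsf V_{n_k}(t_k)\,\tau_k^{\delta_kL_0}\,\mathsf R^{-\delta_k}.\tag{4.1}$$

Between cones on the same side, $\delta_k=0$. Normal ordering $\mathsf V_n(t)\mathsf V_n(t')$ produces the factor $\operatorname{PExp}\big(n\,t'/(t[1]^2)\big)$, which is the corresponding term of (1.1). Let $\mathsf V_n(\mathbf t)$ denote (3.9) with $t^{\pm j}$ replaced by $\sum_at_a^{\pm j}$, the sum running over the cones of one side. Then
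$$\frac Z{Z_\parallel}=\operatorname{Tr}\prod_{\text{sides }i}\mathsf V_{n_i}(\mathbf t_i)\,\tau_i^{\delta_iL_0}\,\mathsf R^{-\delta_i}.\tag{4.2}$$
All remaining $\delta_i$ are positive. Hence (4.2) is well defined at the massless point $t_k=1$, $\tau_i=Q$. Call its value there $Z_P(Q)$.

### 4.2 Toric degenerations

**Mutation invariance.** Take small generic masses. The vertices of the loop then lie near a fixed multiple of the points $u_k/n_k$. The line of any external leg meets the rest of the web only at its own vertex and at one edge on the opposite side of the loop. The HW move erases one T-cone and creates one opposite it. This is an elementary mutation $P\to P'$ in the sense of [18], and the new web is again of the kind considered in Section 4.1.

All stacks on one side of a T-polygon have equal multiplicity, so the correction in (3.13) is trivial. The two traces (4.2) therefore agree for generic small masses. At each order in $Q$ they are finite sums of monomials in the masses, so they agree identically. Thus $Z_P=Z_{P'}$. Reflecting $P$ only transposes the operator under the trace, so it also preserves $Z_P$.

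**Comparison with geometry.** We use two known results.

- T-polygons form ten mutation classes. These correspond, by $\mathbb Q$-Gorenstein smoothing of the toric surface, to the ten families of smooth del Pezzo surfaces $S$ [18].
- If $K_S^2\ge3$, then $S$ is deformation equivalent to a smooth toric surface with nef anticanonical class. The vertex sum of that surface, divided by the factors of its $(-2)$-curves, is the Gromov–Witten partition function of $K_S$. See [19] for degrees at least $6$, and [20, Thm. 5.2 and Rem. 4.3] for degrees $3,4,5$.

The toric surface in the second statement has a reflexive polygon. For it all $n_k=1$, and $\delta_k$ is the anticanonical degree of the $k$-th toric curve. Combining the two results with mutation invariance proves that
$$Z_P(Q)=Z_{\rm top}(K_S;Q)\qquad\text{for every T-polygon with }K_S^2\ge3,\tag{4.3}$$
where $Q$ records the anticanonical degree.

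**Example.** Every solution of $a^2+b^2+c^2=3abc$ in positive integers gives a degeneration $\mathbb P(a^2,b^2,c^2)$ of $\mathbb P^2$. With $\mathsf P=Q^{L_0}\mathsf R^{-1}$ and $\mathsf V_n=\mathsf V_n(1)$,
$$Z_{\rm top}(K_{\mathbb P^2})=\operatorname{Tr}\big(\mathsf V_a\,\mathsf P^{3c/ab}\,\mathsf V_b\,\mathsf P^{3a/bc}\,\mathsf V_c\,\mathsf P^{3b/ca}\big).\tag{4.4}$$
For $(1,1,2)$, the coefficient of $Q^3$ comes from partitions of sizes $(2,0)$, $(1,1)$ and $(0,2)$ on the two edges with $\delta=3/2$. Each pair of sizes contributes $-[1]^{-2}$. The class of a line thus has $\mathrm{GV}_0=3$.

### 4.3 $E_8$

The $E_8$ polygon of [3] is the triangle with vertices $(-1,-2)$, $(5,-2)$, $(-1,4)$. Its sides have heights $1,2,3$ and carry $6,3,2$ cones. Call their mass parameters $\mathbf a,\mathbf b,\mathbf c$. Since $\prod t_k^{n_k}=1$, a translation of the web sets $\prod a_i=\prod b_i=\prod c_i=1$. These are then fugacities of $SU(6)\times SU(3)\times SU(2)$, and all three $\tau_i$ equal a common $Q$. Equation (4.2) becomes
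$$\frac Z{Z_\parallel}=\sum_{\lambda,\mu,\nu}(-Q)^{\frac{|\lambda|}2+\frac{|\mu|}6+\frac{|\nu|}3}\,
q^{-\frac{\kappa_\lambda}4-\frac{\kappa_\mu}{12}-\frac{\kappa_\nu}6}\,
\langle\nu|\mathsf V_1(\mathbf a)|\lambda\rangle\langle\lambda|\mathsf V_2(\mathbf b)|\mu\rangle\langle\mu|\mathsf V_3(\mathbf c)|\nu\rangle .\tag{4.5}$$
Nonzero terms have $|\lambda|\equiv|\mu|\bmod2$ and $|\mu|\equiv|\nu|\bmod3$, so the power of $Q$ is an integer. The contributions in degree one are $-Q/[1]^2$ times the following characters.

| Sizes of $\lambda,\mu,\nu$ | Contribution |
|---|---|
| $2,0,0$ | $(\overline{15},3,1)$ |
| $0,2,2$ | $(15,\bar3,1)$ |
| $0,0,3$ | $(20,1,2)$ |
| $1,3,0$ | $(\bar6,\bar3,2)$ |
| $0,4,1$ | $(6,3,2)$ |
| $1,1,1$ | $(35,1,1)+1+[1]^2$ |
| $0,6,0$ | $(1,8,1)+(1,1,3)+3+[1]^2$ |

Each entry follows from the Jacobi–Trudi formula. The longest is the last, which comes from eight partitions of $6$ and equals $[1]^2$ times
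$$(q^{\frac52}+q^{\frac32})s_{111}s'_{11}-(q^{-\frac52}+q^{-\frac32})s_3s'_2+s_{21}\big(q^{-\frac12}s'_2-q^{\frac12}s'_{11}\big)+\big(q^{-\frac12}s_2-q^{\frac12}s_{11}\big)s_1s_1'^{\,2}.$$
Here $s$ is evaluated at $p_j=\sum_i b_i^{-j}/[j]$ and $s'$ at $p_j=\sum_i c_i^j/[j]$. Expanding in power sums gives the entry.

The seven contributions add up to $\chi_{248}+4+2[1]^2$, where $\chi_{248}$ is the adjoint character of $E_8$. So $\mathrm{GV}_0$ equals $1$ on each of the $240$ roots and $12$ at weight zero, for a total of $252$. At genus one we get $\mathrm{GV}_1=-2$. These are the known degree one invariants of local $dP_8$ [21]. Other expressions for this theory come from Higgsing [9] and from the conjectural ruled vertex [22].

## 5 Conclusions and outlook

HW invariance follows from the Ward identities of the vertex. The same identities determine the vertex of every T-cone and the exact factor produced by each move. Three questions remain open here.

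- Is $Z(\Gamma)$ always the Gromov–Witten series of the threefolds of [4, 5]? In particular, does (4.3) hold in degrees $1$ and $2$, where there is no reflexive polygon to compare with?
- Which tiles are rigid? We have shown this for every tile obtained from a straight stack by HW moves.
- Is there a refined version of (1.2), with $\mathfrak g$ replaced by the quantum toroidal algebra of [11]?

## A Notations and conventions

Scalars are meromorphic functions of $g_s$, and $q^c=e^{icg_s}$ for rational $c$. We set $\operatorname{PExp}F(q,Q)=\exp\sum_{j>0}F(q^j,Q^j)/j$ and $\rho=(-\frac12,-\frac32,\dots)$. For a partition $\lambda$, we write $\kappa_\lambda=2\sum_{(i,j)\in\lambda}(j-i)$.

The Fock space has the orthonormal basis $|\lambda\rangle$, in which fermions occupy the sites $\lambda_i-i+\frac12$. We identify $|\lambda\rangle$ with the Schur function $s_\lambda$. The operators $L_0$ and $\hat\kappa$ have eigenvalues $|\lambda|$ and $\kappa_\lambda$, and $\omega|\lambda\rangle=|\lambda^T\rangle$. The normally ordered bilinear $E_{ij}$ moves a fermion from site $j$ to site $i$. Following [23, Sec. 2], for $(a,b)\neq(0,0)$ put
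$$\mathcal E_a(b)=\sum_kq^{b(k-a/2)}E_{k-a,k}+\frac{\delta_{a,0}}{[b]},\qquad\alpha_a=\mathcal E_a(0).\tag{A.1}$$
These satisfy
$$[\mathcal E_a(b),\mathcal E_{a'}(b')]=[ab'-a'b]\,\mathcal E_{a+a'}(b+b'),\tag{A.2}$$
where the right side is read as $a$ if $(a',b')=-(a,b)$. We also use
$$q^{-c\hat\kappa/2}\mathcal E_a(b)\,q^{c\hat\kappa/2}=\mathcal E_a(b+ca),\qquad
\omega\,\mathcal E_a(b)\,\omega=(-1)^{a-1}\mathcal E_a(-b),\qquad
\mathcal E_a(b)^{\mathsf T}=\mathcal E_{-a}(b).\tag{A.3}$$
For $j>0$,
$$\mathcal E_0(-j)|\nu\rangle=p_j(q^{-\nu-\rho})|\nu\rangle,\qquad\mathcal E_0(j)|\nu\rangle=-p_j(q^{-\nu^T-\rho})|\nu\rangle .\tag{A.4}$$
Bosonization gives
$$\sum_a\mathcal E_a(b)\,\zeta^{-a}=\frac1{[b]}\exp\Big(\sum_{j>0}\frac{[jb]}j\alpha_{-j}\zeta^j\Big)\exp\Big(\sum_{j>0}\frac{[jb]}j\alpha_j\zeta^{-j}\Big).\tag{A.5}$$

## B Proof of the s-rule

We prove (3.1). The mechanism is Pauli exclusion, as in the physical explanation of [24].

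**The current.** Set $J(z)=\sum_jW_{(-1,j)}z^{-j}$ and $f_i=E_{i+1/2,i-1/2}$. On the vertical module $U$, equation (2.3) gives
$$J(z)=\sum_{i\in\mathbb Z}\delta(-q^i/z)\,f_i,\qquad\delta(z)=\sum_{j\in\mathbb Z}z^j .\tag{B.1}$$
Fix $\psi\in U$, $w_L\in N_L$ and $w_R\in N_R$. Energies are bounded below, so $J(z)w_L$ has finitely many negative powers of $z$, and $J(z)w_R$ has finitely many positive powers.

By (2.1), the commutator $[J(z),J(z')]$ is killed by $(z-qz')(z'-qz)$. Therefore
$$X=\Delta\cdot J(z_0)\cdots J(z_h),\qquad\Delta=\prod_{i<j}(z_i-qz_j)(z_j-qz_i),$$
is symmetric in $z_0,\dots,z_h$. It follows that the powers of every variable in $Xw_L$ are bounded below. So we may set all the variables equal.

**Vanishing on the diagonal.** We claim that $X(z,\dots,z)w_L=0$. The module $N_L$ lies in a product of Fock spaces $\mathcal F_v$ with $v=(-n,k)$, where the positive integers $n$ add up to $h$. On such a factor, write $v^*=(t,t')$, so that $tk+t'n=1$. By (2.2) and (A.3),
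$$W_{(-1,j)}=(-1)^{tj+t'}\,q^{-t\hat\kappa/2n}\,\mathcal E_{jn-k}(1/n)\,q^{t\hat\kappa/2n}.$$
Up to this fixed conjugation, $J(z)$ is a linear combination of the $n$ operators (A.5) with $b=1/n$, evaluated at the roots $\zeta$ of $\zeta^n=(-1)^tz$. On the whole product, $J(z)$ is thus a sum of $h$ vertex operators.

Two of them acting on the same Fock space have the contraction
$$\frac{(\zeta-\zeta')^2}{(\zeta-q^{1/n}\zeta')(\zeta-q^{-1/n}\zeta')},$$
whose denominator is cleared by $\Delta$. Each term of $X$ is a product of $h+1$ vertex operators, so one of the $h$ occurs twice. The corresponding numerator vanishes on the diagonal. This proves the claim.

**Taking the residue.** Put $R=\Phi(\psi\otimes Xw_L\otimes w_R)$. Let $D(z)=\prod(z+q^i)$, the product running over the finitely many $i\ne0$ for which $f_i$ is nonzero on one of $\psi,f_0\psi,\dots,f_0^h\psi$. Then $D(-1)\neq0$ and $(1+z)D(z)J(z)\psi=0$. Consider
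$$\Pi=R\,\prod_{i=0}^h(1+z_i)D(z_i).$$
The Ward identity moves $J(z_0)$ onto $\psi$ and $w_R$. The first term vanishes, and the second has powers of $z_0$ bounded above. By symmetry, $\Pi$ is a Laurent polynomial. It vanishes on the diagonal, so $\Pi(-1,\dots,-1)=0$.

Now take the coefficient of $z_0^{k_0}\cdots z_h^{k_h}$ in
$$R\prod_iD(z_i)=\frac{\Pi}{\prod_i(1+z_i)},$$
with all $k_i$ large. On the right it is $\pm\Pi(-1,\dots,-1)=0$. On the left, all the modes involved kill $w_R$, so the Ward identities move them all onto $\psi$. By (B.1) and the choice of $D$, the coefficient is
$$\pm\,\Delta(-1,\dots,-1)\,D(-1)^{h+1}\;\Phi\big(f_0^{h+1}\psi\otimes w_L\otimes w_R\big).$$
The prefactor is nonzero, and (3.1) follows. ∎
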